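\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Hb}{H_{\mathrm{b}}}
\newcommand{\Hcb}{H_{\mathrm{cb}}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Bounded cohomology of groups acting on trees]{Bounded cohomology of groups acting on trees in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, if $F'$ is not 2-transitive, the continuous bounded cohomology of Le Boudec's group $G(F,F')$ is isomorphic in every degree to the bounded cohomology of the free group of rank two. More generally, a locally compact second countable group acting on a tree with amenable stabilizers either is boundedly acyclic or has the bounded cohomology of this free group. The main step extends to all degrees a theorem of Bestvina and Fujiwara on groups acting on hyperbolic spaces.
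\end{abstract}

\maketitle

\section{Introduction}

Negative curvature is the main source of non-trivial bounded cohomology classes. In degree two very little of it is needed: by a theorem of Bestvina and Fujiwara \cite{BF}, a group acting on a hyperbolic graph with two independent and inequivalent loxodromic elements has infinite dimensional second bounded cohomology. For actions on trees, Iozzi, Pagliantini and Sisto \cite{IPS} showed that the obstruction to building such classes is a strong form of transitivity. Under such a transitivity assumption, Bucher and Monod \cite{BM} proved vanishing in all positive degrees for proper actions on locally finite trees.

Non-vanishing in higher degrees has required stronger assumptions. For the free group $\F_2$, the subspace of $\Hb^3(\F_2)$ of classes of zero seminorm is infinite dimensional \cite{FFPS}, and so is the quotient by this subspace \cite{Soma}. Frigerio, Pozzetti and Sisto \cite{FPS}, following work of Hull and Osin in degree two \cite{HO}, extended exact classes of any degree from hyperbolically embedded subgroups. This carries the classes of $\F_2$ to acylindrically hyperbolic groups, which are discrete and never virtually simple.

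This paper is motivated by the groups $G(F,F')$ of tree automorphisms with almost prescribed local action \cite{LB}, many of which are non-discrete or virtually simple (see Section \ref{sec:groups}). Bargagnati and Bogliolo \cite[Theorem 1]{BB} proved that $G(F,F')$ is boundedly acyclic if $F'$ is 2-transitive, and that $\Hcb^2(G(F,F'))$ is infinite dimensional otherwise. We replace the second statement with a description in every degree. Coefficients are always real and trivial, and $\cong$ denotes an isomorphism of seminormed spaces, that is, a bounded linear bijection with bounded inverse.

\begin{theorem}\label{thm:main}
Let $d\geq3$ and let $F\leq F'\leq\Sym(d)$, where $F'$ preserves the orbits of $F$.
\begin{itemize}
\item[(1)] If $F'$ is 2-transitive, then $G(F,F')$ is boundedly acyclic.
\item[(2)] If $F'$ is not 2-transitive, then $\Hcb^n(G(F,F'))\cong\Hb^n(\F_2)$ for every $n\geq0$.
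\end{itemize}
In case \textup{(2)}, the zero-seminorm subspace of $\Hcb^3(G(F,F'))$ and the quotient by it are therefore both infinite dimensional.
\end{theorem}

Item (1) is the result of \cite{BB}, and item (2) is new. It is an open problem whether $\Hb^n(\F_2)$ vanishes for $n\geq4$. We do not solve it, but item (2) shows that the problem for $G(F,F')$ is equivalent to it. Our isomorphisms are not canonical, and we do not claim that they are isometric.

The same dichotomy holds in general. No local finiteness, properness, cocompactness or unimodularity is required in the next statement, whose terminology is explained in Definition \ref{def:sph}.

\begin{theorem}\label{thm:trees}
Let $G$ be a locally compact second countable group acting on a countable tree with open amenable vertex stabilizers.
\begin{itemize}
\item[(1)] If the action is elementary or spherically transitive, then $G$ is boundedly acyclic.
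\item[(2)] In every other case, $\Hcb^n(G)\cong\Hb^n(\F_2)$ for every $n\geq0$.
\end{itemize}
\end{theorem}

Item (1) is a variation on \cite[Theorem 1]{BM} and \cite[Theorem 2]{BB}, and is proved by their method. Item (2) applies, for example, to the Baumslag--Solitar groups $BS(p,q)$ with $p,q\geq2$, whose action on the Bass--Serre tree is minimal, non-elementary and preserves an orientation of the edges. It rests on the following higher-degree form of the theorem of Bestvina and Fujiwara. Their hypothesis is recalled in Definition \ref{def:BF}.

\begin{theorem}\label{thm:ext}
Let $G$ be a locally compact group acting by isometries on a geodesic hyperbolic space, with some open point stabilizer. If the action satisfies the Bestvina--Fujiwara condition, then $G$ contains a free subgroup $\Phi$ of countably infinite rank such that the restriction
\[\Hcb^n(G)\longrightarrow\Hb^n(\Phi)\]
has a bounded linear right inverse for every $n\geq2$.
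\end{theorem}

Since $\F_2$ is a retract of $\Phi$, the last sentence of Theorem \ref{thm:main} holds for every such $G$. For instance, it holds for the discrete group $\mathrm{Diff}_0(S)$, where $S$ is a closed oriented surface of genus at least two. Indeed, Bowden, Hensel and Webb \cite[Section 5]{BHW} verified the Bestvina--Fujiwara condition for its action on the fine curve graph.

To prove Theorem \ref{thm:ext} we look for translates of certain patterns along geodesics, as in \cite{Brooks,BF}. Instead of counting them, we list them in order and obtain a word in a free group, in the spirit of the maps between free groups in \cite{HS}. These words do not form a cocycle, but an argument with acyclic carriers corrects the error at polynomial cost. Whether a pattern lies along a geodesic depends on a threshold, and the cost becomes bounded after averaging over the threshold. For Theorem \ref{thm:trees} we also show that $\Hcb^n(G)$ is a retract of the bounded cohomology of a free group, by a construction inspired by Monod's randomorphisms \cite{MonICM}. Pe\l czy\'nski's decomposition method \cite{Pel} turns the two retractions into an isomorphism.

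\subsection*{Plan of the paper}
Sections \ref{sec:groups} and \ref{sec:bc} collect the facts we need on trees and on bounded cohomology. Section \ref{sec:words} contains the algebraic part of the extension procedure, and Section \ref{sec:markers} the geometric part. The three theorems are proved in Section \ref{sec:proofs}.

\section{Groups acting on trees}\label{sec:groups}

\begin{defn}\label{def:sph}
An action of $G$ on a tree $T$ is \emph{elementary} if some vertex or end has a finite orbit. Otherwise there is a unique minimal invariant subtree $T_{\min}$, the union of the axes of the loxodromic elements. It has no leaves, and it has infinitely many \emph{branch vertices}, that is, vertices of valence at least three in $T_{\min}$. A non-elementary action is \emph{spherically transitive} if, for each branch vertex $v$, the stabilizer $G_v$ is transitive on each sphere of $T_{\min}$ centered at $v$.
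\end{defn}

\begin{defn}\label{def:BF}
An isometric action of $G$ on a geodesic hyperbolic space with base point $o$ satisfies the \emph{Bestvina--Fujiwara condition} if there are loxodromic elements $g,h\in G$, with no common fixed point at infinity, with the following property. For every $K\geq 0$ and all sufficiently large $m$, no $G$-translate of $\{o,g^mo\}$ lies in the $K$-neighborhood of $\langle h\rangle o$.
\end{defn}

This does not depend on $o$. In the notation of \cite{BF} it says that $g\not\sim h^{\pm1}$, and by \cite[Proposition 2]{BF} it follows from the hypothesis of \cite[Theorem 1]{BF}. The next lemma is a form of the trichotomy in \cite[Theorem 1]{IPS}.

\begin{lemma}\label{lem:BFtree}
A non-elementary action on a tree which is not spherically transitive satisfies the Bestvina--Fujiwara condition.
\end{lemma}

\begin{proof}
We work in $T_{\min}$ and fix a loxodromic element $h$. Suppose that every segment has a translate in the axis of $h$. Then the number of orbits of oriented segments of length $k$ is bounded independently of $k$. Deleting the last edge maps the orbits of length $k+1$ onto those of length $k$, so this map is bijective for all $k$ at least some $k_0$. Hence two oriented segments of equal length which share their first $k_0$ edges lie in one orbit.

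Let $y,y'$ be equidistant from a branch vertex $v$. Choose $z$ at distance $k_0$ from $v$, in a direction containing neither $y$ nor $y'$. An element taking $[z,y]$ to $[z,y']$ fixes $v$. So the action is spherically transitive, a contradiction. Thus some segment $u$, which we may take of positive length, has no translate in the axis of $h$.

We check that $u$ lies in an axis. Orient $u$, and let $e,e'$ be its first and last edges. Let $a,b$ be loxodromic elements translating along $e,e'$ in the positive direction. The orbit of the repelling end $b^-$ contains an end different from $a^+$. Applying a negative power of $a$, we see that it contains an end behind $e$. So some translate $e''$ of $e$ points away from $b^-$. For large $k$, the edges $e,e',b^ke''$ lie in this order on a geodesic and are coherently oriented. An element $g$ taking $e$ to $b^ke''$ is then loxodromic, and its axis contains $u$.

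Every long enough segment of the axis of $g$ contains a translate of $u$, and so has no translate in the axis of $h$. In particular the two axes share no end. Finally, a segment whose endpoints are within $K$ of the axis of $h$ lies in that axis, except for two end pieces of length at most $K$. The lemma follows by taking $o$ on the axis of $g$.
\end{proof}

Let now $T$ be the $d$-regular tree, with its edges colored by $\{1,\dots,d\}$ so that each color appears once at each vertex. An automorphism induces a permutation of the colors at each vertex. The Burger--Mozes group $U(F)$ consists of the automorphisms for which all these local permutations are in $F$. The group $G(F,F')$ consists of those for which all are in $F'$ and all but finitely many are in $F$.

Declaring $U(F)$ open makes $G(F,F')$ a compactly generated, second countable, locally compact group. Its vertex stabilizers are increasing unions of compact open subgroups \cite[Section 3]{LB}, so they are open and amenable.

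\begin{lemma}\label{lem:GFF}
The action of $G(F,F')$ on $T$ is minimal and non-elementary. It is spherically transitive if and only if $F'$ is 2-transitive.
\end{lemma}

\begin{proof}
We follow \cite[Section 5]{BB}. The first claim holds already for $U(\{1\})$, a free product of $d$ groups of order two with Cayley graph $T$.

If $F'$ is 2-transitive, then $F$ is transitive. Given two segments of equal length starting at $v$, we build an automorphism taking the first to the second by choosing local permutations outwards from $v$. Along the first segment, the images of at most two colors are prescribed, and we use $F'$. Elsewhere only one image is prescribed, and we use $F$.

Conversely, every ordered pair of distinct colors is read along a segment of length two starting at $v$. If an element takes one such segment to another, its local permutation at the midpoint takes the first pair to the second.
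\end{proof}

\section{Bounded cohomology of groups}\label{sec:bc}

The space $\Hcb^n(G)$ is the cohomology of the complex of continuous bounded $G$-invariant functions $G^{n+1}\to\R$, with the simplicial coboundary $\dd$ and the seminorm induced by the supremum norm. For discrete groups we write $\Hb^n$. The group is \emph{boundedly acyclic} if $\Hcb^n(G)=0$ for all $n\geq1$, as happens for amenable groups. We always have $\Hcb^0=\R$ and $\Hcb^1=0$.

Let $G$ be locally compact and second countable, and let $X$ be a non-empty countable $G$-set with open amenable stabilizers. Then $\ell^\infty(X^{\bullet+1})^G$ and its alternating subcomplex both compute $\Hcb^\bullet(G)$ isometrically \cite[Theorem 7.5.3]{Mon}.

A seminormed space $V$ is a \emph{retract} of $V'$ if there are bounded linear maps $V\to V'\to V$ composing to the identity. Then $V'\cong V\oplus V''$, where $V''$ is the kernel of the second map. The same applies to complexes and bounded cochain maps.

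Let $\F_\infty$ be the free group of countably infinite rank, and put $\cC=\ell^\infty(\F_\infty^{\bullet+1})^{\F_\infty}$. For a complex $Y$ of normed spaces with bounded differentials, $\ell^\infty(Y)$ denotes the complex of bounded sequences in $Y$.

\begin{lemma}\label{lem:split}
Let $Z$ be $\cC$ or $\ell^\infty(\cC)$, and let $R\colon Y\to Z$ be a bounded cochain map. Let $E\colon Z^n\to Y^n$, for $n\geq2$, be bounded linear maps commuting with $\dd$, such that $RE\psi$ is cohomologous to $\psi$ for each cocycle $\psi$. Then $H^n(R)$ has a bounded linear right inverse for every $n\geq2$.
\end{lemma}

\begin{proof}
For $n\geq3$ the map $E$ preserves cocycles and coboundaries, and induces the inverse. For a 2-cochain $\psi$ set, in bar notation,
\[\beta_\psi[\gamma]=\sum_{j\geq0}2^{-j-1}\psi[\gamma^{2^j}|\gamma^{2^j}].\]
If $\psi=\dd\beta$ with $\beta$ bounded, the sum telescopes to $\beta[\gamma]$. So $[\psi]\mapsto[E(\psi-\dd\beta_\psi)]$ is a well-defined bounded right inverse in degree two.
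\end{proof}

The proof of the next lemma is the free product construction of \cite{BBFIPP}.

\begin{lemma}\label{lem:sum}
For $n\geq2$, the space $H^n(\ell^\infty(\cC))$ is a retract of $\Hb^n(\F_\infty)$.
\end{lemma}

\begin{proof}
Partition a basis to write $\F_\infty=\Gamma_1*\Gamma_2*\cdots$ with each $\Gamma_i$ isomorphic to $\F_\infty$. Restriction to the factors gives $R\colon\cC\to\ell^\infty(\cC)$. Each coset $S=\gamma\Gamma_i$ spans a subtree of the Cayley tree, and each edge lies in exactly one of these subtrees. Let $\pi_S$ be the nearest point projection to $S$.

Given a bounded sequence $\psi=(\psi_i)$ in degree $n\geq2$, let $\psi_S$ be the translate to $S$ of the alternation of $\psi_i$, and put
\[E\psi(x_0,\dots,x_n)=\sum_S\psi_S(\pi_Sx_0,\dots,\pi_Sx_n).\]
In a non-zero term, $\pi_Sx_0,\pi_Sx_1,\pi_Sx_2$ are distinct. Then at least two of the three segments from the median of $x_0,x_1,x_2$ to these points start with an edge of $S$. This happens for at most one $S$, so $\|E\|\leq1$. The map $E$ commutes with $\dd$, and $RE$ is the alternation operator, which is boundedly homotopic to the identity. Lemma \ref{lem:split} applies.
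\end{proof}

\subsection{Filling cycles in free groups}
For a group $\Lambda$, let $\cB_n(\Lambda)$ be the space of coinvariants of $\R[\Lambda^{n+1}]$, with the $\ell^1$-norm. The class of $(1,\gamma_1,\gamma_1\gamma_2,\dots)$ is written $[\gamma_1|\cdots|\gamma_n]$.

Suppose that $\Lambda$ is free, with a basis given up to inversion. The \emph{diameter} of a chain is the largest word distance between two vertices of a simplex in its support. Let $\gamma\mapsto\langle\gamma\rangle$ be the homomorphism $\Lambda\to\cB_1(\Lambda)$ with $\langle a\rangle=\frac12([a]-[a^{-1}])$ for basis elements $a$. Let $P$ be the identity on $\cB_0$, the map $[\gamma]\mapsto\langle\gamma\rangle$ on $\cB_1$, and zero in higher degrees. Note that $P^2=P$.

\begin{lemma}\label{lem:fill}
There are linear maps $\eta\colon\cB_n(\Lambda)\to\cB_{n+1}(\Lambda)$, canonically determined by the basis up to inversion, such that $\partial\eta+\eta\partial=\id-P$ and
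\[\diam\eta z\leq\diam z,\qquad\|\eta z\|\leq C_n(1+\diam z)\|z\|.\]
Here $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
Lift $P$ to an equivariant chain map of $\R[\Lambda^{\bullet+1}]$, by sending $(\gamma,\gamma')$ to the sum of $\frac12((u,v)-(v,u))$ over the oriented edges $(u,v)$ of the geodesic from $\gamma$ to $\gamma'$. Put $\eta=0$ in degree zero. For a simplex $\sigma$ of positive degree, let $\eta\sigma$ be the cone from the first vertex of $\sigma$ over the cycle $\sigma-P\sigma-\eta\partial\sigma$. By induction, the vertices of $\eta\sigma$ lie in the convex hull of those of $\sigma$ in the Cayley tree, and $\|\eta\sigma\|\leq C_n(1+\diam\sigma)$. Now pass to coinvariants.
\end{proof}

\section{Word systems and their chains}\label{sec:words}

Let $X$ be a set and $\Phi$ a group. Let $\cM$ be a set of \emph{markers}, with an involution $\mu\mapsto\bar\mu$ and a labelling $\lambda\colon\cM\to\Phi$ such that $\lambda(\bar\mu)=\lambda(\mu)^{-1}\neq\lambda(\mu)$.

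\begin{defn}
A \emph{word system} assigns to each $(x,y)\in X^2$ a finite sequence $W(x,y)$ of pairwise disjoint non-empty subsets of $\cM$, called \emph{terms}, on each of which $\lambda$ is constant. We require the following.
\begin{itemize}
\item[(W1)] $W(x,x)$ is empty, and $W(y,x)$ is obtained from $W(x,y)$ by reversing the order and applying the involution.
\item[(W2)] If two markers lie in distinct terms of $W(x,y)$ and in distinct terms of $W(x',y')$, then they come in the same order in both.
\end{itemize}
\end{defn}

Fix a tuple $\mathbf x=(x_0,\dots,x_n)$. A \emph{side} is an ordered pair $(i,j)$ of indices. An \emph{occurrence} on this side is a triple $(i,j,U)$, where $U$ is a term of $W(x_i,x_j)$. A \emph{letter} is a class of the equivalence relation on occurrences generated by the relation $U\cap U'\neq\emptyset$.

Letters inherit labels and an involution, which has no fixed point because of the labels. Let $\Lambda(\mathbf x)$ be the free group generated by the letters, with $\bar a=a^{-1}$. The labels define a homomorphism $\lambda\colon\Lambda(\mathbf x)\to\Phi$, and $W(x_i,x_j)$ spells a word $W_{ij}$ in the letters. For a subtuple $\mathbf y$ there is a natural homomorphism $\Lambda(\mathbf y)\to\Lambda(\mathbf x)$, taking letters to letters and commuting with $\lambda$.

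\begin{defn}
A letter is \emph{regular of type $A\subset\{0,\dots,n\}$} if it has exactly one occurrence on each side $(i,j)$ with $i\in A$ and $j\notin A$, it has no other occurrences, and all its occurrences contain a common marker. A \emph{break} is a pair of consecutive occurrences on a side whose letters are not both regular of the same type. The total number of breaks is denoted by $\Delta(\mathbf x)$.

The tuple $\mathbf x$ is \emph{coherent} if, for each subtuple $\mathbf y=(x_i,x_j,x_k)$, the identity $W_{ij}W_{jk}=W_{ik}$ holds in $\Lambda(\mathbf y)$.
\end{defn}

\begin{prop}\label{prop:chains}
A word system determines chains $\Theta_n(\mathbf x)\in\cB_n(\Phi)$, for $n\geq2$ and $\mathbf x\in X^{n+1}$, with the following properties.
\begin{itemize}
\item[(i)] For $n\geq3$ we have $\partial\Theta_n(\mathbf x)=\sum_k(-1)^k\Theta_{n-1}(\partial_k\mathbf x)$, where $\partial_k$ omits $x_k$.
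\item[(ii)] $\|\Theta_n(\mathbf x)\|$ is bounded by a polynomial in $\Delta(\mathbf x)$ which depends only on $n$.
\item[(iii)] If $\mathbf x$ is coherent, then $\Theta_n(\mathbf x)=[\lambda(W_{01})|\cdots|\lambda(W_{n-1,n})]$.
\item[(iv)] $\Theta_n(\mathbf x)$ depends only on the family $(W(x_i,x_j))_{i,j}$. It is unchanged if this family is moved by a bijection of $\cM$ preserving the labels and the involution.
\end{itemize}
\end{prop}

\begin{proof}
The words $W_{ij}$ can be arbitrarily long, so we first group their letters into few blocks.

\smallskip\noindent\emph{Step 1: blocks.}
Write $a\to b$ if $a,b$ are regular letters of the same type and $a$ is immediately followed by $b$ in every word $W_{ij}$ containing them. A letter has at most one successor and one predecessor, and there are no cycles. A \emph{block} is a maximal chain $a_1\to\dots\to a_k$, viewed as the element $a_1\cdots a_k$. In particular an irregular letter is a block.

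The inverse of a block is a block. It is a different one, because inversion replaces a type with its complement and fixes no letter. Distinct blocks have no common letter. So the blocks form, up to inversion, a basis of a subgroup $\Lambda_0(\mathbf x)\leq\Lambda(\mathbf x)$. A \emph{cut} of $W_{ij}$ is a position between consecutive letters $a,b$ with $a\not\to b$. The cuts divide $W_{ij}$ into blocks.

We claim that $W_{ij}$ consists of at most $\kappa=1+2\Delta(\mathbf x)$ blocks. Consider a cut between $a$ and $b$ which is not a break. Then $a,b$ are regular of the same type $A$, and by (W2) $a$ precedes $b$ in every word containing them. In one of these words, $a$ is immediately followed by a letter $e\neq b$. If $e$ were regular of type $A$, then by (W2) it would lie between $a$ and $b$ in $W_{ij}$ too. So $(a,e)$ is a break. This break determines $a$, and hence the cut. Thus $W_{ij}$ has at most $2\Delta(\mathbf x)$ cuts, as claimed.

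Let $\mathbf y$ be a subtuple of $\mathbf x$. The occurrences of a regular letter of $\mathbf x$ on the sides of $\mathbf y$, if there are any, share a marker, and so form a single regular letter of $\mathbf y$. The relation $\to$ is inherited as well. Therefore every cut for $\mathbf y$ is a cut for $\mathbf x$. It follows that the bound $\kappa$ is valid for all subtuples of $\mathbf x$. It also follows that each inclusion $\mathbf y'\subset\mathbf y$ of subtuples maps $\Lambda_0(\mathbf y')$ to $\Lambda_0(\mathbf y)$, sending each block to a product of at most $\kappa$ blocks.

\smallskip\noindent\emph{Step 2: the chains.}
Put $\theta_1(x_0,x_1)=[W_{01}]-\langle W_{01}\rangle\in\cB_1(\Lambda(x_0,x_1))$, where $\langle\cdot\rangle$ refers to the basis of letters. For $n\geq2$ we construct inductively $\theta_n(\mathbf x)\in\cB_n(\Lambda_0(\mathbf x))\subset\cB_n(\Lambda(\mathbf x))$ such that
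\[\partial\theta_n(\mathbf x)=z(\mathbf x):=\sum_k(-1)^k\theta_{n-1}(\partial_k\mathbf x),\]
where the summands are pushed forward to $\Lambda(\mathbf x)$.

If $\mathbf x$ is coherent, put $\theta_n(\mathbf x)=[W_{01}|\cdots|W_{n-1,n}]$. The identity holds for $n\geq3$ because the faces are coherent, and for $n=2$ because $\langle\cdot\rangle$ is a homomorphism.

If $\mathbf x$ is not coherent, put $\theta_n(\mathbf x)=\eta z(\mathbf x)$. Here and below, $\eta$ and $P$ refer to $\Lambda_0(\mathbf x)$ with its basis of blocks. We must check that $z(\mathbf x)$ is a cycle of $\cB_{n-1}(\Lambda_0(\mathbf x))$ killed by $P$. For $n\geq3$ this follows from Step 1 and the inductive hypothesis. For $n=2$ we have
\[z(\mathbf x)=\zeta-\big(\langle W_{12}\rangle-\langle W_{02}\rangle+\langle W_{01}\rangle\big),\qquad\zeta=[W_{12}]-[W_{02}]+[W_{01}].\]
A regular letter of type $A$ has exponent sum $1_A(i)-1_A(j)$ in $W_{ij}$, so it cancels from the bracket. For the same reason the blocks made of regular letters cancel from $P\zeta$. What remains in both cases is the contribution of the irregular letters. Hence $z(\mathbf x)=\zeta-P\zeta$, which is as required, since every 1-chain is a cycle.

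\smallskip\noindent\emph{Step 3: estimates.}
We measure diameters in blocks. For a subtuple with three entries, $z$ has diameter at most $\kappa$ and norm at most $3+3\kappa$. Pushing a chain forward from a face multiplies its diameter by at most $\kappa$ and does not increase its norm. By Lemma \ref{lem:fill} and induction on subtuples, $\theta_n(\mathbf x)$ has diameter at most $\kappa^{n-1}$, and its norm is bounded by a polynomial in $\kappa$ depending only on $n$.

The chains $\Theta_n=\lambda_*\theta_n$ satisfy (i)--(iii). They satisfy (iv) because no choice was made.
\end{proof}

\section{Markers in hyperbolic spaces}\label{sec:markers}

In this section $G$ acts on a geodesic hyperbolic space $X$, and $o,g,h$ are as in Definition \ref{def:BF}. We write $|x-y|$ for the distance and $(x|y)_p$ for the Gromov product. We fix $\delta$ such that $(x|z)_p\geq\min\{(x|y)_p,(y|z)_p\}-\delta$ for all points. We use the standard facts on thin polygons and stability of quasi-geodesics \cite[III.H.1]{BH}.

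\subsection{Constants}
After replacing $g,h$ with powers, they freely generate a subgroup whose orbit map is a quasi-isometric embedding. So there is $B$ with the following property. If $z_0,\dots,z_k$ are the images of $o$ under the successive prefixes of a reduced word in $g,h$, then this sequence is within Hausdorff distance $B$ of any geodesic $[z_0,z_k]$, and $(z_i|z_l)_{z_j}\leq B$ for $i\leq j\leq l$.

Fix $\varepsilon>0$ with $e^{2\varepsilon\delta}\leq2$. As in the construction of visual metrics, let $\rho_p(x,y)$ be the infimum of $\sum_je^{-\varepsilon(y_{j-1}|y_j)_p}$ over all chains $x=y_0,\dots,y_k=y$ with $k\geq1$. This function is symmetric and satisfies the triangle inequality, and
\begin{equation}\label{eq:visual}
\tfrac12e^{-\varepsilon(x|y)_p}\leq\rho_p(x,y)\leq e^{-\varepsilon(x|y)_p}.
\end{equation}
The lower bound follows by induction on $k$: remove a step so that the parts before and after it each carry at most half of the sum, and apply the hyperbolicity inequality twice.

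We now choose constants in the following order.
\begin{itemize}
\item Put $r_0=e^{-\varepsilon B}/5$, and define $K_0$ by $e^{-\varepsilon K_0}=r_0/2$.
\item If $|p-q|>2K_0+\delta$ and $(x|q)_p,(p|y)_q\leq K_0$, then $(x|y)_p,(x|y)_q\leq K_0+\delta$. Choose $K\geq B$ so that, in this situation, the $B$-neighborhood of $[p,q]$ lies in the $K$-neighborhood of $[x,y]$.
\item Given a geodesic $[x,y]$, write $\tau(z)=|x-z|$. Choose $K_1$ so that, if $u,z,u'$ are within $K$ of $[x,y]$ and $\tau(u)\leq\tau(z)\leq\tau(u')$, then $z$ is within $K_1-B$ of $[u,u']$.
\item Choose $m\geq1$ so that no translate of $\{o,g^mo\}$ lies in the $K_1$-neighborhood of $\langle h\rangle o$, and put $t=g^m$.
\end{itemize}
The symbol $O(1)$ denotes a quantity bounded in terms of the data chosen so far. In particular, for $z,z'$ within $K$ of $[x,y]$ we have
\begin{equation}\label{eq:tau}
|z-z'|=|\tau(z)-\tau(z')|+O(1).
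\end{equation}
Finally we fix $N$, large compared with all the quantities $O(1)$ below.

\subsection{Tracks and markers}
Take a reduced word in $t,h$ which begins and ends with $t^{\pm1}$, and apply its successive prefixes to $o$. A $G$-translate of the resulting sequence is a \emph{track}. Its \emph{nodes} are the endpoints of the steps labelled $t^{\pm1}$. The next lemma says that nodes can be recognized from the geodesic alone.

\begin{lemma}\label{lem:nodes}
Let $\Pi,\Pi'$ be tracks in the $K$-neighborhood of $[x,y]$. Let $z$ be a node of $\Pi$ such that $\tau(z)$ lies between the values of $\tau$ at the endpoints of $\Pi'$. Then $z$ is within $O(1)$ of a node of $\Pi'$.
\end{lemma}

\begin{proof}
Let $z'$ be a node of $\Pi$ such that $\{z,z'\}$ is a translate of $\{o,to\}$. If $\tau(z')$ is not between the two given values, then by \eqref{eq:tau} $z$ is within $O(1)$ of an endpoint of $\Pi'$, which is a node.

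Otherwise, refine $\Pi'$ by spelling its word in $g,h$. Then $z$ and $z'$ are within $K_1$ of two points of the refined sequence, which are $O(1)$ steps apart. By the choice of $m$, these two points do not lie in one translate of $\langle h\rangle o$. So there is a step labelled $g^{\pm1}$ between them, and this step is within $O(1)$ of a node.
\end{proof}

Choose positive integers $a_i,b_i$, for $i\geq1$, such that the sequence
\[0,\quad|o-th^{a_1}o|,\quad|o-th^{b_1}to|,\quad|o-th^{a_2}o|,\quad|o-th^{b_2}to|,\quad\dots\]
increases by at least $N$ at each step. Choose $M\geq1$ with $|o-t^Mo|\geq N$, and put
\[v_i=th^{a_i}th^{b_i}t,\qquad u_i=ht^{M-1}v_it^{M-1}h,\qquad s_i=t^iu_it^{-i}.\]
A non-empty reduced word $s_{i_1}^{\epsilon_1}\cdots s_{i_k}^{\epsilon_k}$, with $\epsilon_j=\pm1$, equals
\begin{equation}\label{eq:word}
t^{i_1}u_{i_1}^{\epsilon_1}t^{i_2-i_1}u_{i_2}^{\epsilon_2}\cdots u_{i_k}^{\epsilon_k}t^{-i_k},
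\end{equation}
which is reduced as a word in $t,h$. So the $s_i$ freely generate a subgroup $\Phi\leq G$.

Let $\mu_i=(o,th^{a_i}o,v_io)$. The set $\cM$ of markers consists of the $G$-translates of the $\mu_i$, labelled $s_i$, and of their reverses, labelled $s_i^{-1}$. Here the reverse of $(p,c,q)$ is $(q,c,p)$, and we call $c$ the \emph{center}. The labelling is well defined, since for different labels the lengths $|p-c|$ differ by at least $N$. Each marker $(p,c,q)$ lies on a track from $p$ to $q$ spelling some $v_i^{\pm1}$. The points $p,c,q$ are nodes of this track, and every node is within $O(1)$ of one of them.

\begin{defn}
The \emph{weight} of a marker $\mu=(p,c,q)$ with respect to $(x,y)\in X^2$ is
\[w_\mu(x,y)=\min\{\rho_p(x,q),\rho_q(p,y)\}.\]
The marker is \emph{visible} from $(x,y)$ if $w_\mu(x,y)>r_0/2$.
\end{defn}

If $\mu$ is visible, then $(x|q)_p,(p|y)_q\leq K_0$ by \eqref{eq:visual}, so its track is within $K$ of $[x,y]$. Moreover $\tau(q)-\tau(p)\geq|p-q|-2K_0\geq|p-c|+|c-q|-2B-2K_0$. Hence
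\begin{equation}\label{eq:arms}
\tau(c)-\tau(p)=|p-c|+O(1),\qquad\tau(q)-\tau(c)=|c-q|+O(1),
\end{equation}
and both quantities are at least $N-O(1)$.

\begin{lemma}\label{lem:sep}
There is $C=O(1)$ with the following property. If $\mu=(p,c,q)$ and $\mu'=(p',c',q')$ are visible from $(x,y)$ and $\tau(c)\leq\tau(c')$, then one of the following holds:
\begin{itemize}
\item[(a)] $\lambda(\mu)=\lambda(\mu')$ and $|p-p'|,|c-c'|,|q-q'|\leq C$;
\item[(b)] $\tau(c')-\tau(c)>N/2$, $\tau(c')\geq\tau(q)-C$ and $\tau(p')\geq\tau(c)-C$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:nodes} and \eqref{eq:arms} throughout. Suppose that $\tau(c')-\tau(c)\leq N/2$. Then $c'$ is within $O(1)$ of one of $p,c,q$, necessarily of $c$. If $\tau(p)\leq\tau(p')$, then $p'$ is within $O(1)$ of one of $p,c,q$, necessarily of $p$. In the opposite case we exchange the two markers. So $|p-p'|=O(1)$, and likewise $|q-q'|=O(1)$. The lengths $|p-c|$ and $|p'-c'|$ then differ by less than $N$, so the labels agree.

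Suppose now that $\tau(c')-\tau(c)>N/2$. Either $\tau(c')\geq\tau(q)$, or $c'$ is within $O(1)$ of one of $p,c,q$, necessarily of $q$. Symmetrically, either $\tau(c)\leq\tau(p')$ or $c$ is within $O(1)$ of $p'$.
\end{proof}

Call two markers, visible or not, \emph{close} if they satisfy (a). Since $N/2>2C$, closeness is an equivalence relation on the markers visible from $(x,y)$. Its classes are the \emph{clusters} of $(x,y)$. There are finitely many of them, and they are linearly ordered by the values of $\tau$ at the centers. The weight $w(U)$ of a cluster $U$ is the supremum of the weights of its markers. For $r\in[r_0,2r_0]$, let $W_r(x,y)$ be the sequence of clusters of weight greater than $r$.

Each $W_r$ is a $G$-equivariant word system. Indeed, no marker is visible from $(x,x)$, and the rest of (W1) follows from $w_{\bar\mu}(y,x)=w_\mu(x,y)$ and $|y-c|=|x-y|-\tau(c)+O(1)$. For (W2), let $\mu,\mu'$ lie in distinct clusters. By \eqref{eq:tau}, \eqref{eq:arms} and (b),
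\[|q-c'|=|c-c'|\mp|c-q|+O(1),\]
with the minus sign if $\mu$ comes first and the plus sign otherwise. So $\mu$ comes first exactly when $|q-c'|<|c-c'|$, a condition which does not involve $(x,y)$.

\subsection{Two properties of the word systems}
Let $\Delta_r(\mathbf x)$ be the number of breaks of $\mathbf x$ with respect to $W_r$.

\begin{lemma}\label{lem:moments}
For all $n$ and $k$, the integral $\int_{r_0}^{2r_0}\Delta_r(\mathbf x)^k\,dr$ is bounded independently of $\mathbf x\in X^{n+1}$.
\end{lemma}

\begin{proof}
Fix a side $(i,j)$, and put $\tau(z)=|x_i-z|$ and $\tau_l=(x_j|x_l)_{x_i}$. Only clusters $U$ of weight greater than $r_0$ matter. In each of them choose a marker $\mu=(p,c,q)$ of weight greater than $r_0$. The \emph{depth} $D$ of $U$ is the distance in $\R$ between $[\tau(p),\tau(q)]$ and $\{\tau_0,\dots,\tau_n\}$.

Suppose that $[\tau(p),\tau(q)]$ is within $R$ of $\tau_l$, and let $J=[\tau_l-R-C,\tau_l+R+C]$. By Lemma \ref{lem:sep}(b), either $\tau(c)\in J$, or $c$ is the last chosen center before $J$ or the first one after $J$. The values of $\tau$ at the chosen centers are $N/2$-separated. Summing over $l$ and over the sides, we obtain
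\begin{equation}\label{eq:count}
\#\{\text{clusters of depth at most }R\}\leq L_n(1+R),
\end{equation}
where $L_n$ does not depend on $\mathbf x$.

Assume now that $D\geq D_0$, where $D_0$ is a large constant independent of $\mathbf x$. Put
\[A=\{l:\tau_l<\tau(c)\},\]
so that $i\in A$ and $j\notin A$. Let $l\in A$. Then $\tau_l\leq\tau(p)-D$, while $(p|x_j)_{x_i}=\tau(p)+O(1)$. Hyperbolicity gives $(x_l|p)_{x_i}\leq\tau_l+\delta$, and hence $(x_i|x_l)_p\geq D-\delta$. As $(x_i|q)_p\leq K_0$, it also gives $(x_l|q)_p\leq K_0+\delta$. Arguing symmetrically from $x_j$ for the other indices, we find
\begin{align*}
(x_i|x_l)_p&\geq D-O(1),&(p|x_l)_q&\geq N-O(1)&&\text{for }l\in A,\\
(x_j|x_l)_q&\geq D-O(1),&(x_l|q)_p&\geq N-O(1)&&\text{for }l\notin A.
\end{align*}
These estimates persist for the endpoints of any marker $\mu'$ close to $\mu$.

Call a side $(l,l')$ \emph{crossing} if $l\in A$ and $l'\notin A$. By \eqref{eq:visual} and the second column, such a marker $\mu'$ can be visible only from crossing sides. By the first column and the triangle inequality for $\rho$, on each crossing side
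\[|w_{\mu'}(x_l,x_{l'})-w_{\mu'}(x_i,x_j)|\leq C'e^{-\varepsilon D},\qquad C'=O(1).\]
We take $D_0$ so large that $C'e^{-\varepsilon D_0}<r_0/2$. Then $\mu$ is visible from every crossing side. Its cluster $U_{ll'}$ on that side consists of the visible markers close to $\mu$. The weight of $U_{ll'}$ is thus the supremum of $w_{\mu'}(x_l,x_{l'})$ over all $\mu'$ close to $\mu$, and it differs from $w(U)$ by at most $C'e^{-\varepsilon D}$. No other cluster, on any side, contains a marker close to $\mu$. Consequently, if
\begin{equation}\label{eq:good}
D\geq D_0\quad\text{and}\quad r<w(U)-C'e^{-\varepsilon D},
\end{equation}
then the $U_{ll'}$ form a regular letter of type $A$ for $W_r$.

Let $b(r)$ be the number of occurrences for $W_r$ which fail \eqref{eq:good}. Along a side the sets $A$ increase, so they change at most $n$ times. Hence $\Delta_r(\mathbf x)\leq2b(r)+(n+1)^3$. A cluster of depth $D\geq D_0$ contributes to $b(r)$ only for $r$ in an interval of length $C'e^{-\varepsilon D}$. By \eqref{eq:count}, for each $R\geq D_0$ we have $b(r)\leq L_n(1+R)$ outside a set of measure at most
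\[\sum_{U:\,D(U)>R}C'e^{-\varepsilon D(U)}\leq L_n'e^{-\varepsilon R/2},\]
where $L'_n$ does not depend on $\mathbf x$. So all moments of $b$ are bounded independently of $\mathbf x$.
\end{proof}

\begin{lemma}\label{lem:coherent}
Let $r\in[r_0,2r_0]$ and $f_0,\dots,f_n\in\Phi$. Then $(f_0o,\dots,f_no)$ is coherent for $W_r$, and $\lambda(W_{ij})=f_i^{-1}f_j$.
\end{lemma}

\begin{proof}
To the edge $e=(f,fs_i)$ of the Cayley tree of $\Phi$ assign the marker $\mu_e=ft^iht^{M-1}\mu_i$, and to the opposite edge assign $\bar\mu_e$. We claim that $W_r(fo,f'o)$ has exactly one term for each edge $e$ of the geodesic from $f$ to $f'$, that this term contains $\mu_e$, and that the terms come in the order of the edges.

By equivariance we may assume that $f=1$ and that $f'$ is given by \eqref{eq:word}. The track $\Pi$ of this word is within $K$ of $[o,f'o]$, and it passes in order through the points of the markers $\mu_e$. By the choice of $B$, these markers have weight at least $e^{-\varepsilon B}/2>2r_0$, and $\tau$ increases by at least $N-O(1)$ from each center to the next. So they lie in distinct terms, in the right order.

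Let $(p,c,q)$ be any visible marker. By Lemma \ref{lem:nodes}, $c$ is within $O(1)$ of a node $z$ of $\Pi$. Remove from $\Pi$ the steps of the subwords $h^{\pm a_i},h^{\pm b_i}$ of the $v_i^{\pm1}$. The remaining pieces are of two kinds. A piece of the first kind is a single step containing the center of some $\mu_e$. A piece of the second kind contains a subword $t^{\pm M}$, hence two nodes at distance at least $N$, and its consecutive nodes are $O(1)$ apart.

If $z$ lay in a piece of the second kind, that piece would contain a node $z'$ with $|z'-c|=N/3+O(1)$. By \eqref{eq:arms} we would have $\tau(p)<\tau(z')<\tau(q)$, with $z'$ at distance at least $N/3-O(1)$ from each of $p,c,q$. This contradicts Lemma \ref{lem:nodes}. So $c$ is within $O(1)$ of the center of some $\mu_e$, and the marker is close to $\mu_e$ by Lemma \ref{lem:sep}. The claim follows.

Now take any tuple in $\Phi o$. To each oriented edge $e$ of the convex hull of the corresponding elements of $\Phi$, associate the letter of the occurrences containing $\mu_e$. Opposite edges receive inverse letters, and $W_{ij}$ is the product of the letters along the geodesic from $f_i$ to $f_j$. Since the convex hull is a tree, both assertions follow.
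\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:trees} and \ref{thm:ext}}\label{sec:proofs}

We prove the theorems in reverse order, since each is used for the preceding one.

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Choose $o$ with open stabilizer, and let $\Phi$ and $W_r$ be as in Section \ref{sec:markers}. Let $\Theta_n^r$ be the chains which Proposition \ref{prop:chains} associates with $W_r$. A cochain $\psi\in\ell^\infty(\Phi^{n+1})^\Phi$ is a bounded functional on $\cB_n(\Phi)$. For $n\geq2$ we put
\[E\psi(\gamma_0,\dots,\gamma_n)=\frac1{r_0}\int_{r_0}^{2r_0}\psi\big(\Theta^r_n(\gamma_0o,\dots,\gamma_no)\big)\,dr.\]
By (iv), the integrand is a step function of $r$, and $E\psi$ is $G$-invariant. It is continuous because $G_o$ is open. The operator $E$ is bounded by (ii) and Lemma \ref{lem:moments}, and it commutes with $\dd$ by (i). By (iii) and Lemma \ref{lem:coherent}, the restriction of $E\psi$ to $\Phi$ is $\psi$. We conclude by Lemma \ref{lem:split}.
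\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees}, item (1)]
If the action is elementary, an open subgroup of finite index fixes a vertex or an end. In the second case, the kernel of the Busemann homomorphism to $\Z$ is the increasing union of the stabilizers, in that subgroup, of the vertices of a ray. In both cases $G$ is amenable.

Suppose that the action is spherically transitive, and replace $T$ with $T_{\min}$. A tuple of vertices is \emph{aligned} if it lies in a segment. By \cite[Section 2]{BM}, for any tree there is a bounded $\Aut(T)$-equivariant chain projection $\varphi$ from the alternating chains onto the subcomplex spanned by aligned tuples. It is the identity in degree zero. A bounded equivariant homotopy $\eta'$ between $\id$ and $\varphi$ is obtained inductively, by averaging the cones over $\sigma-\varphi\sigma-\eta'\partial\sigma$ from the vertices of $\sigma$. So the invariant bounded alternating functions on aligned tuples compute the continuous bounded cohomology of $G$, and likewise for its open subgroups.

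Let $\ell$ be the least distance between two branch vertices. If a branch vertex has another one at distance $\ell$, then its whole sphere of radius $\ell$ consists of branch vertices, and the same is then true for each of them. Hence $T$ is obtained from a tree $T_0$ on the branch vertices by subdividing every edge into $\ell$ parts.

Let $G^+$ be the open subgroup of index at most two which preserves the two classes $V_0,V_1$ of the bipartition of $T_0$. It contains the stabilizers of the branch vertices. Two vertices in one class are equidistant from a branch vertex, so $G^+$ is transitive on each class. It is therefore transitive on the oriented segments of a given length starting in a given class.

Fix a line $L$, and let $D_\infty$ be the group generated by the reflections of $L$ in its branch vertices. Every aligned tuple lies in a segment starting in $V_0$, so it has a $G^+$-translate in $L$. For the same reason, two tuples of $L$ in one $D_\infty$-orbit are in one $G^+$-orbit.

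Conversely, suppose that $\gamma\in G^+$ takes a tuple of $L$ into $L$. The element $\gamma$ preserves the distance to $V_0$, and the values of this distance determine the $D_\infty$-orbit of a vertex or oriented edge of $L$. So some element of $D_\infty$ agrees with $\gamma$ on the first edge, or the only vertex, of the segment spanned by the tuple. It then agrees with $\gamma$ on the whole segment.

Thus restriction identifies the complex of $G^+$-invariant aligned cochains with the alternating subcomplex of $\ell^\infty(L^{\bullet+1})^{D_\infty}$. As $D_\infty$ is amenable, $G^+$ is boundedly acyclic. Averaging primitives over $G/G^+$ shows that $G$ is too.
\end{proof}

For item (2) we need a retraction in the direction opposite to that of Theorem \ref{thm:ext}.

\begin{prop}\label{prop:retract}
Let $G$ and $T$ be as in Theorem \ref{thm:trees}, and let $O$ be the orbit of a vertex $o$. Then the complex $Y=\ell^\infty(O^{\bullet+1})^G$ is a retract of $\cC$.
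\end{prop}

\begin{proof}
After a barycentric subdivision, which keeps the stabilizers open and amenable, we may fix a $G$-invariant orientation of the edges. Let $(\gamma_j)$ be a dense sequence in $G$. Let $(e_j)$ be a basis of $\F_\infty$, and define $\pi\colon\F_\infty\to G$ by $\pi(e_j)=\gamma_j$. Pulling back along $f\mapsto\pi(f)o$ gives a cochain map $R\colon Y\to\cC$ of norm at most one. We construct a left inverse.

Choose a representative $\bar v$ of the orbit of each vertex $v$, with $o$ representing $O$. A \emph{frame} is a family $\omega=(\omega_v)$ of elements of $G$, indexed by the vertices, with $\omega_v\bar v=v$. The group acts on frames by $(\gamma\omega)_{\gamma v}=\gamma\omega_v$.

By Reiter's property, each $G_{\bar v}$ carries a sequence $(\nu_{\bar v,l})_l$ of probability measures which is asymptotically left invariant in total variation. Fix a frame $\alpha$, and let $\nu_l$ be the product of the measures $\alpha_v\nu_{\bar v,l}$. This is a probability measure on frames. For fixed $\gamma\in G$ we have $\alpha_{\gamma v}^{-1}\gamma\alpha_v\in G_{\bar v}$. Hence, on any fixed finite set of vertices, the total variation distance between the marginals of $\gamma\nu_l$ and $\nu_l$ tends to zero.

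Let $(N_k)$ be a decreasing basis of open neighborhoods of $1\in G$, and let $j_k(\gamma)$ be the least $j$ with $\gamma_j\in\gamma N_k$. This is a Borel function of $\gamma$. There is a unique $\F_\infty$-valued function $\phi_{k,\omega}$ on pairs of vertices which satisfies $\phi_{k,\omega}(u,v)\phi_{k,\omega}(v,v')=\phi_{k,\omega}(u,v')$ and takes the value $e_{j_k(\omega_u^{-1}\omega_v)}$ on each positively oriented edge $(u,v)$. We have
\begin{equation}\label{eq:frames}
\phi_{k,\gamma\omega}(\gamma u,\gamma v)=\phi_{k,\omega}(u,v),\qquad\lim_{k\to\infty}\pi(\phi_{k,\omega}(u,v))=\omega_u^{-1}\omega_v.
\end{equation}
Fix a non-principal ultrafilter $\mathcal U$ on the natural numbers. For $\psi\in\cC^n$ and $\mathbf x\in O^{n+1}$ put
\[S\psi(\mathbf x)=\lim_{l\to\mathcal U}\lim_{k\to\mathcal U}\int\psi\big(\phi_{k,\omega}(x_0,x_0),\dots,\phi_{k,\omega}(x_0,x_n)\big)\,d\nu_l(\omega).\]
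Clearly $\|S\psi\|\leq\|\psi\|$. Since $\psi$ is invariant, the first argument $x_0$ of $\phi_{k,\omega}$ may be replaced with any vertex, so $S$ commutes with $\dd$. The integrand depends only on the coordinates of $\omega$ in the convex hull of $\mathbf x$, which is finite. So the first identity in \eqref{eq:frames} and the asymptotic invariance of $\nu_l$ show that $S\psi$ is $G$-invariant.

Finally, let $\psi=R\chi$ with $\chi\in Y^n$, and fix $\omega$. As stabilizers are open, the second identity in \eqref{eq:frames} gives $\pi(\phi_{k,\omega}(x_0,x_i))o=\omega_{x_0}^{-1}x_i$ for large $k$. So the integrand is eventually equal to $\chi(\mathbf x)$. By dominated convergence, $SR=\id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees}, item (2)]
We may assume that $n\geq2$. Put $Q=H^n(\ell^\infty(\cC))$ and $V=H^n(Y)\cong\Hcb^n(G)$. Splitting a sequence into its even and odd terms gives
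\[Q\cong Q\oplus Q.\]
By Proposition \ref{prop:retract} we have $\cC\cong Y\oplus Z$ for some complex $Z$, and so $\ell^\infty(\cC)\cong\ell^\infty(Y)\oplus\ell^\infty(Z)$. Since $\ell^\infty(Y)\cong\ell^\infty(Y)\oplus Y$, we obtain
\[Q\cong Q\oplus V.\]
By Lemma \ref{lem:sum}, $Q$ is a retract of $\Hb^n(\F_\infty)$. The latter is a retract of $V$, by Lemma \ref{lem:BFtree} and Theorem \ref{thm:ext}. So $V\cong Q\oplus V'$ for some $V'$, and
\[V\cong Q\oplus V'\cong Q\oplus Q\oplus V'\cong Q\oplus V\cong Q.\]
The space $Q$ does not depend on $G$. The same argument applies to the action of $\F_2$ on its Cayley tree, so $\Hcb^n(G)\cong Q\cong\Hb^n(\F_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $G(F,F')$ satisfies the hypotheses of Theorem \ref{thm:trees}, and Lemma \ref{lem:GFF} determines which case occurs. This proves (1) and (2). An isomorphism of seminormed spaces preserves the zero-seminorm subspace, so the last assertion follows from the results of \cite{FFPS,Soma} on $\Hb^3(\F_2)$ recalled in the introduction.
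\end{proof}

\end{document}
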